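# Exact Josephson tunneling of dark solitons in a double-well potential and its window of instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional repulsive condensate that occupies the first excited doublet of a double well, so that each well carries a dark soliton. For widely separated wells, we prove that most periodic orbits of the two-mode model continue to exact solutions of the Gross–Pitaevskii equation, valid for all time. Their Floquet stability is decided by one explicit quartic polynomial. In terms of a scaled norm $\rho$, Josephson oscillations are unstable in the window $3-2\sqrt2<\rho<3+2\sqrt2$ and stable on both sides of it. Above the lower threshold, stable and unstable solutions of equal norm coexist. This disproves the conjecture of Susanto, Cuevas and Krüger that the norm determines stability.

## 1. Introduction

Two weakly linked superfluids exchange particles coherently, as Josephson predicted for superconductors [1]. For a Bose–Einstein condensate in a double well, a two-mode model describes both Josephson oscillations and self-trapping [2, 3], and both have been observed [4].

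The rigorous theory of this model concerns the lowest doublet and finite times. Sacchetti justified it on the tunneling time scale [5], and Bambusi and Sacchetti reached exponentially long times [6]. Shadowing of its periodic orbits was proved in [7, 8, 9]. Solutions that persist forever have been constructed by KAM theory in other settings, including a harmonic trap with a small generic perturbation [10] and beating on a circle [11].

Excited states raise a further difficulty, because they can feed modes of lower energy. Stationary dark solitons in a double well have oscillatory instabilities [12, 13], and excited bands of a lattice decay by pair scattering [14]. Susanto, Cuevas and Krüger [15] computed periodically tunneling dark solitons and found both stable and unstable ones. Their two-mode model could not detect the instability, and they asked for a reduction that does. They also conjectured that all periodic solutions of one norm have the same stability.

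Here we treat the equation and potential of [15] at large well separation. We prove that the tunneling solutions exist, give their stability criterion in closed form, and show that the conjecture fails. The criterion comes from a six-mode model, whose validity we prove with all higher modes retained. We know of no earlier existence or stability proof for these solutions.

The construction adapts the KAM method of Kuksin and Pöschel [16] and uses the matrix norms of Grébert and Thomann [10]. Their theorems do not apply directly, since both the tunneling frequency and the level gaps are exponentially small here, and some modes are unstable. We also use Neishtadt's idea of exponentially accurate averaging [17] and Krein's theory of definite multipliers [18].

Section 2 states the result and constructs the solutions. Section 3 determines their stability. Section 4 converts the thresholds to the units of [15], and Section 5 concludes. The linear estimates are proved in the Appendix.

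## 2. Josephson tunnelings

### 2.1. Mathematical model

The equation of [15] is $i\psi_t+\psi_{xx}-|\psi|^2\psi-\frac12\Omega^2(|x|-a)^2\psi=0$. Put $\ell=(\sqrt2/\Omega)^{1/2}$ and $d=a/\ell$. Measuring $x$, $t$ and $\psi$ in units of $\ell$, $\ell^2/2$ and $\sqrt2/\ell$ gives

$$i\psi_t=H\psi+|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+\tfrac12(|x|-d)^2,\qquad N=\int|\psi|^2dx. \tag{1}$$

Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $H$, with real normalized eigenfunctions $\Phi_j$. Let $h_n$ be the normalized Hermite functions, and set

$$\delta_n=\frac{2^nd^{2n+1}e^{-d^2}}{n!\sqrt\pi}.$$

**Lemma 1.** *The following hold as $d\to\infty$.*

1. *For fixed $n$, the levels $\lambda_{2n}$ and $\lambda_{2n+1}$ equal $n+\frac12\mp\delta_n(1+O(d^{-2}))$. With suitable signs, the modes $\Phi_{n,1},\Phi_{n,2}=(\Phi_{2n}\pm\Phi_{2n+1})/\sqrt2$ differ from $h_n(\mp x-d)$ by $O(e^{-d^2/3})$ in $H^1$.*
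2. *For all $j$, $(j-1)/2\le\lambda_j\le j+\frac32$ and $\lambda_{j+1}-\lambda_j=1+O(d^3(j+1)^{-1/2})$.*
3. *For all $j$, $\|\Phi_j\|_\infty\le Cd\,(j+1)^{-1/12}$.*
4. *For fixed $n$, $\lambda_{j+1}-\lambda_j\ge\delta_n$ for all $j\ge2n$.*

The dark solitons live on the doublet $n=1$. Since $\delta_{n+1}/\delta_n$ is of order $d^2$, the next doublet tunnels much faster than they do.

### 2.2. Two-mode orbits and main result

Let $s=1,2$ label the wells, and let $s'$ denote the other well. The two-mode model for $\psi\approx\sum_s\psi_s(t)\Phi_{1,s}$ is

$$i\dot\psi_s=\bar\lambda\psi_s-J\psi_{s'}+g|\psi_s|^2\psi_s, \tag{2}$$

where $\bar\lambda=(\lambda_2+\lambda_3)/2$, $J=(\lambda_3-\lambda_2)/2$ and $g=\int h_1^4=3/(4\sqrt{2\pi})$.

Put $z=(|\psi_1|^2-|\psi_2|^2)/N$, $\varphi=\arg(\psi_2/\psi_1)$ and $\Lambda=gN/(2J)$. Then $\mathcal E=\frac12\Lambda z^2-\sqrt{1-z^2}\cos\varphi$ is conserved, and

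$$(\dot z/2J)^2=1-z^2-(\tfrac12\Lambda z^2-\mathcal E)^2.$$

Apart from equilibria and separatrices there are two families of orbits [3], both with simple turning points.

- **Oscillations** have $-1<\mathcal E<1$. The imbalance $z$ changes sign, and the $\pi$-oscillations are included.
- **Self-trapped orbits** have $\Lambda>1$ and $\mathcal E=1+\zeta^2(\Lambda-1)^2/(2\Lambda)$ with $0<\zeta<1$. By reflection we take $z>0$. For large $\Lambda$, $z\approx\zeta$.

At a maximum of $z$ we may take $\psi_1,\psi_2$ real. Starting there, $\psi_s=e^{-iEt}b_s(\omega t)$, where $b(\theta)$ is $2\pi$-periodic with real Fourier coefficients.

We seek exact solutions of the same form,

$$\psi=e^{-iEt}u(x,\omega t),\qquad u(x,\theta+2\pi)=u(x,\theta). \tag{3}$$

A perturbation $e^{-iEt}y$ obeys $iy_t=(H-E)y+2|u|^2y+u^2\bar y$. We call (3) *stable* if every $L^2$ solution $y$ is bounded for all time, apart from a drift $t(c_1iu+c_2u_\theta)$ along the two symmetries. We call it *unstable* if a Floquet multiplier lies outside the unit circle. No commensurability of $E$ and $\omega$ is needed.

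Define

$$\rho=\frac{N}{16\sqrt{2\pi}\,\delta_2}=\frac{N}{32\sqrt2\,d^5e^{-d^2}},\qquad p=\rho(1+\zeta),\qquad q=\rho(1-\zeta),$$

with $\zeta=0$ for oscillations, and

$$\mathcal P(\nu)=(\nu-5p)(\nu-6p)(\nu-5q)(\nu-6q)-(\nu-4p)(\nu-4q). \tag{4}$$

**Theorem.** *Fix $c_0,C_0>0$ and let $N_*(d)$ satisfy $c_0\delta_1\le N_*\le C_0\delta_2$. Label the orbits of (2) with $N_*\le N\le2N_*$ by $\xi=(N/N_*,\mathcal E)$ for oscillations and by $\xi=(N/N_*,\zeta)$ for self-trapped orbits. Outside a set of labels whose measure tends to zero as $d\to\infty$, the following hold.*

*(a) Equation (1) has a solution (3) of norm exactly $N$, analytic in $\theta$, with*

$$\sup_\theta\Big\|u(\cdot,\theta)-\sum_sb_s(\theta)\Phi_{1,s}\Big\|_{H^1}\le e^{-d^2/5}\sqrt N.$$

*Its frequency is $1+o(1)$ times the two-mode frequency.*

*(b) If all roots of $\mathcal P$ are real, this solution is stable. Otherwise it is unstable, with maximal growth rate $\delta_2(\max\operatorname{Im}\nu+o(1))$, the maximum being over the roots.*

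**Corollary.** *For these solutions:*

1. *All of them are stable when $\rho<1/6$.*
2. *Oscillations are unstable precisely when $3-2\sqrt2<\rho<3+2\sqrt2$. The growth rate is $\frac12\delta_2\big(\sqrt{6\rho-\rho^2-1}+o(1)\big)$.*
3. *Let $\rho$ range over a compact interval in $(3-2\sqrt2,\infty)$. For all but a vanishing fraction of these norms, stable and unstable solutions of that same norm both exist.*

The theorem covers the regime $N\asymp\delta_1$, in which a finite fraction of the atoms tunnels back and forth. When $N\asymp\delta_2$, oscillations have a phase amplitude of order one and an imbalance of order $1/d$.

The theorem asserts convergence in measure, so we may pass to subsequences. We assume that $N_*/\delta_2$ converges and that $\Lambda_*=gN_*/(2J)$ converges in $(0,\infty]$. Set $\omega_*=N_*\Lambda_*^{-1/2}$ for oscillations with $\Lambda_*\to\infty$, and $\omega_*=N_*$ otherwise. In all cases $N_*/\omega_*\le Cd$ and $\omega_*\ge\delta_1/C$.

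**Lemma 2.** *Almost every label is interior to a fixed closed square $Q$ with the following property. For large $d$, the functions $b,E,\omega$ are holomorphic in fixed complex neighborhoods of $Q$ and of the real $\theta$ axis. There $|b|^2+|E-\bar\lambda|\le CN_*$, and*

$$|\omega|\asymp|\partial_{\xi_2}\omega|\asymp\omega_*,\qquad \Big|\det\frac{\partial(E,\omega)}{\partial\xi}\Big|\asymp N_*\omega_*,\qquad|\det(b(\pi),b'(\pi))|\asymp N_*. \tag{5}$$

*Proof.* Consider first large $\Lambda$. In the time $gNt$, a self-trapped orbit is an analytic perturbation, in $1/\Lambda$, of

$$b=\sqrt{N/2}\,\big(\sqrt{1+\zeta}\,e^{-i\theta},\sqrt{1-\zeta}\big),\qquad\omega=gN\zeta,\qquad E-\bar\lambda=\tfrac12gN(1-\zeta).$$

These expressions satisfy (5).

For an oscillation, put $z=Z/\sqrt\Lambda$ and use the time $2J\sqrt\Lambda\,t$. The equations become an analytic $O(1/\Lambda)$ perturbation of the pendulum $\dot Z=-\sin\varphi$, $\dot\varphi=Z$. Hence $\omega=2J\sqrt\Lambda\,(\omega_p(\mathcal E)+O(1/\Lambda))$, where the pendulum frequency satisfies $\omega_p'<0$. Equation (2) also gives

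$$\frac{d}{dt}\arg\psi_s=-\bar\lambda-g|\psi_s|^2+O(J). \tag{6}$$

Summing over $s$ yields $E-\bar\lambda=gN/2+O(J)$ and shows that the phases of $b_s$ stay bounded. At $\theta=\pi$, equation (2) gives $|\omega\det(b,b')|=N|z||J+gb_1b_2|$. This proves (5).

If $\Lambda_*$ has a finite limit, scale time by $J$ and $b$ by $\sqrt J$. The orbits then depend on $d$ only through $\Lambda$. Each family has a connected parameter domain, on which $\partial_{\xi_2}\omega$ and the Jacobian are analytic. The ambiguity $E\to E+k\omega$ affects neither. Both are nonzero somewhere, by the large-$\Lambda$ case, and hence almost everywhere. The last determinant is nonzero because the orbit is not stationary. ∎

Finitely many such squares cover all labels up to an arbitrarily small measure. It therefore suffices to work in one of them.

### 2.3. Exact periodic solutions

We now prove part (a). The construction also splits the linearized equation into finite blocks.

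**Setting.** For $U=(u,v)$, consider

$$\mathcal F(U)=-i\omega U'+DU+\mathcal N(U)=0,\qquad D=\operatorname{diag}(H-E,\,E-H),\qquad\mathcal N(U)=(u^2v,\,-uv^2).$$

Call $U$ *even* if $v(\theta)=u(-\theta)$ and *odd* if $v(\theta)=-u(-\theta)$. An even solution with real Fourier coefficients has $v=\bar u$ and gives (3).

The map $\mathcal F$ takes even functions to odd ones. Its derivative $\mathcal L(U)=-i\omega\partial_\theta+D+\mathcal N'(U)$ at an even $U$ reverses parity. Every equation below is solved uniquely and respects these symmetries. Thus all approximations are even, all changes of variables preserve parity, and all Fourier coefficients are real for real $\xi$.

Index the $\Phi_j$-components of $u$ and $v$ by $\alpha=j+1$ and $\alpha=-(j+1)$. Let $\|f\|_\sigma=\sum_k|f_k|e^{\sigma|k|}$ and $\beta=1/24$. For vectors and matrices define

$$|U|=\sup_\alpha|\alpha|^{\beta}\|U_\alpha\|_\sigma,\qquad |U|_+=\sup_\alpha|\alpha|^{1+\beta}\|U_\alpha\|_\sigma,$$

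$$|R|=\sup_{\alpha,\alpha'}|\alpha\alpha'|^\beta\|R_{\alpha\alpha'}\|_\sigma,\qquad|R|_+=\sup_{\alpha,\alpha'}(1+|\alpha-\alpha'|)|\alpha\alpha'|^\beta\|R_{\alpha\alpha'}\|_\sigma.$$

The sum $\sum_m|m|^{-2\beta}(1+|\alpha-m|)^{-1}$ is bounded in $\alpha$. So for a matrix $X$ and a matrix or vector $Y$,

$$|XY|\le C\min(|X|_+|Y|,\,|X||Y|_+),\qquad|XY|_+\le C|X|_+|Y|_+.$$

Schur's test gives $\|X\|_{\ell^2\to\ell^2}\le C|X|_+$, and Lemma 1(2) gives $\|U\|_{H^1}\le C|U|_+$.

By Lemma 1(3), $\|\Phi_j\|_4\le C\sqrt d\,(j+1)^{-\beta}$. Hölder's inequality then gives

$$|\mathcal N(U)|\le Cd^2|U|_+^3,\qquad|\mathcal N'(U)|\le Cd^2|U|_+^2,$$

with the corresponding multilinear bounds.

Fix a large integer $n_0\ge4$. Constants may depend on $n_0$, but the exponent in $d^{O(1)}$ never does. We partition the indices into blocks $I$ with centers $c_I$.

- Indices belonging to doublets $n\le n_0$ form the *low blocks*. They are grouped by the integer $c_I$ to which $D_\alpha$ converges.
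- Every other index is a singleton, with $c_I=\pm(\lambda_j-\bar\lambda)$.

The low block $T$ with center $0$ contains doublet 1 of both $u$ and $v$. The *critical block*, with center $1$, contains doublet 2 of $u$ and doublet 0 of $v$. Its mirror image has center $-1$. Each remaining low block is a single doublet of $u$ or of $v$.

Put $\Delta=\delta_{n_0+1}$. For $\alpha\in I$ and $\alpha'\in I'\ne I$, Lemma 1 gives

$$C^{-1}\Delta|\alpha-\alpha'|\le|D_\alpha-D_{\alpha'}|\le Cd^3|\alpha-\alpha'|, \tag{7}$$

and the same bounds for $|c_I-c_{I'}|$. Here $\Delta$ may be replaced by $1$ unless both blocks are singletons of the same sign.

**Step 1: the two-mode operator.** Let $\mathcal N_0$ be the nonlinearity of (2), and let $\mathcal L_T$ be the linearization of (2) at $b$, written on $T$. We claim that $\mathcal L_T$ is invertible from even to odd functions, with

$$\|\mathcal L_T^{-1}\|\le e^{Cd}/N_*. \tag{8}$$

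For odd $f$, solve $\mathcal L_TY=f$ on $[-\pi,\pi]$ with $Y(0)=0$. The solution is even, and Gronwall's inequality bounds it by $e^{Cd}N_*^{-1}\sup|f|$.

Differentiating the family of orbits gives even homogeneous solutions with $u$-components

$$\partial_{\xi_r}b+\frac\theta\omega\big(\partial_{\xi_r}\omega\,b'-i\,\partial_{\xi_r}E\,b\big),\qquad r=1,2.$$

By (5), their jumps between $-\pi$ and $\pi$ form a basis of $\mathbb C^2$, with determinant at least $N_*/C$ in modulus. A unique combination therefore makes $Y$ periodic. These two solutions span all even homogeneous solutions, so the periodic solution is unique.

Integrating in the imaginary direction bounds $Y$ and $Y'$ on the strip. The inequality $\|Y\|_\sigma\le C\sup_{|\operatorname{Im}\theta|\le\sigma}(|Y|+|Y'|)$ now gives (8), with no loss of width.

**Step 2: averaging.** Fix $\sigma$ so that $\|b\|_{2\sigma}^2\le CN_*$, and work with width $2\sigma$. Put $\eta=e^{-d^2/4}$ and $K=\Delta/(C\omega_*)$. Here $C$ is so large that $K|\omega|$ is below half the smallest gap in (7).

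Let $\Pi$ keep the harmonics $|k|\le K$ of the components outside $T$. We solve for $Y=Y_T+Y_\perp$ in

$$Y_\perp=-(-i\omega\partial_\theta+D)^{-1}\Pi\,\mathcal N(b+Y),$$

$$Y_T=-\mathcal L_T^{-1}\big[\mathcal N(b+Y)_T-\mathcal N_0(b)-\mathcal N_0'(b)Y_T\big].$$

Use the ball $|Y_T|_++\eta^{-1}|Y_\perp|_+\le\eta\sqrt{N_*}$. The first right side is at most $d^{O(1)}N_*^{3/2}$, because its divisors exceed $|\alpha|/C$. By (8) and Lemma 1(1), the second is at most $e^{Cd}e^{-d^2/3}\sqrt{N_*}$. The Lipschitz constant in this norm is at most $e^{Cd}\eta$. Hence there is a unique fixed point. For $U_0=b+Y$, the residual $\mathcal F(U_0)$ contains only harmonics $|k|>K$.

Next put $W=\mathcal N'(U_0)$, so that $|W|\le d^{O(1)}N_*$. The identity

$$\mathcal L(U_0)(1+S)=(1+S)(-i\omega\partial_\theta+D+Z)$$

is equivalent to $-i\omega S'+[D,S]+X=Z$, where $X=W+WS-SZ$.

Given $X$, define $S$ by dividing the off-block harmonics $|k|\le K$ of $-X$ by $k\omega+D_\alpha-D_{\alpha'}$. Let $Z$ be the rest of $X$. By (7), $|S|_+\le C|X|/\Delta$. For large $n_0$ we have $|W|/\Delta\to0$, so $X\mapsto W+WS-SZ$ contracts the ball $|X|\le2|W|$.

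At the fixed point, set $P_0=1+S$ and write $Z=B_0+R_0$ with $B_0$ block diagonal. Then $R_0$ contains only harmonics $|k|>K$. In a row or column of a low block, the divisors exceed $|\alpha-\alpha'|/C$. It follows that

$$B_0=\mathcal N'(b)+O(d^{O(1)}\eta N_*)\quad\text{on each low block.} \tag{9}$$

On the narrower strip of width $\sigma$,

$$|\mathcal F(U_0)|\le\varepsilon_0^2,\qquad|R_0|\le\varepsilon_0,\qquad\varepsilon_0=e^{-\sigma K/2}.$$

Set $\Gamma=\exp(\delta_{n_0}/\omega_*)$. It exceeds $1/\omega_*$, $1/\Delta$, $e^{Cd}$ and every power of $d$. The essential point is that

$$\frac{\log(1/\varepsilon_0)}{\log\Gamma}\asymp\frac{\delta_{n_0+1}}{\delta_{n_0}}\asymp d^2.$$

Thus $\varepsilon_0$ is smaller than every fixed power of $1/\Gamma$.

**Step 3: iteration.** Put $\kappa=816$ and

$$L_\mu=\varepsilon_\mu^{-1/(40(\kappa+4))},\qquad\varepsilon_{\mu+1}=\varepsilon_\mu L_\mu^{-1/4},\qquad r_{\mu+1}=L_\mu^{-\kappa-2},\qquad\sigma_\mu=\tfrac\sigma2(1+2^{-\mu}).$$

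For large $d$, any fixed power of $2^\mu\Gamma$ is below $L_\mu^{1/10}$, uniformly in $\mu$.

We construct closed sets $Q=Q_0\supset Q_1\supset\cdots$ and functions $U,P,B,R$ that are holomorphic within distance $r_\mu$ of $Q_\mu$, where $r_0$ is a constant. The matrix $B$ is block diagonal. With width $\sigma_\mu$ they satisfy

$$\mathcal L(U)P=P(\mathcal M+R),\qquad\mathcal M=-i\omega\partial_\theta+D+B,\qquad|\mathcal F(U)|\le\varepsilon_\mu^2,\qquad|R|\le\varepsilon_\mu. \tag{10}$$

We drop the index $\mu$ and describe one step.

On the block $I$ write $D+B=c_I+G_I(\theta)$. Let $M_I$ be the monodromy of $i\omega y'=G_Iy$. To treat vectors as matrix columns, add an auxiliary block $\{0\}$ with center zero and $G=0$. For $I\ne I'$ we must solve

$$-i\omega X'+(c_I-c_{I'})X+G_IX-XG_{I'}=-F. \tag{11}$$

There are three cases.

*The pair $(T,\{0\})$.* Here $F$ is odd. Equations (8), (9) and a Neumann series give an even solution of size at most $\Gamma^C\|F\|$.

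*Pairs at index distance greater than $L$.* Take $X=-F/(c_I-c_{I'})$. By (7) and Cauchy's estimate, the error in (11) is at most $L^{-9/10}\|F\|$ with width $\sigma_{\mu+1}$.

*All other pairs.* Define $Q_{\mu+1}$ as the set of $\xi\in Q_\mu$ at which, for all these pairs,

$$|\mathfrak d_{II'}|\ge L^{-\kappa},\qquad\mathfrak d_{II'}=\det\big(e^{i\vartheta}-M_I\otimes M_{I'}^{-\mathsf T}\big),\qquad\vartheta=\frac{2\pi(c_I-c_{I'})}\omega. \tag{12}$$

The earlier increments of $B$ have size at most $\varepsilon_{\mu'}$, $\mu'<\mu$. By Cauchy's estimate their $\xi$-derivatives have a small sum. So within distance $r_{\mu+1}$ of $Q_{\mu+1}$ we have $|\partial_\xi\mathfrak d_{II'}|\le\Gamma^CL$. Hence $|\mathfrak d_{II'}|\ge L^{-\kappa}/2$ and $|\operatorname{Im}\vartheta|\le1$ there.

Since $\|G_I\|\le C\delta_{n_0}$, the propagator of (11) over one period is bounded by $\Gamma^C$ along every horizontal line in the strip. The monodromies on different lines are conjugate. Variation of constants and Cramer's rule, applied on each line, give $\sup|X|\le\Gamma^CL^\kappa\|F\|$. Equation (11) then bounds $X'$, and so $\|X\|\le\Gamma^CL^{\kappa+1}\|F\|$.

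Let $[R]$ be the block-diagonal part of $R$. Combining the three cases, we obtain a vector $Y$ and a matrix $S$ with

$$|Y|_+\le L^{\kappa+3}\varepsilon^2,\qquad|\mathcal MY+P^{-1}\mathcal F(U)|\le CL^{-9/10}\varepsilon^2,$$

$$|S|_+\le L^{\kappa+3}\varepsilon,\qquad|\mathcal R|\le CL^{-9/10}\varepsilon,\qquad\mathcal R=[\mathcal M,S]+R-[R].$$

Set $\widetilde U=U+PY$, $\widetilde P=P(1+S)$ and $\widetilde B=B+[R]$. Then

$$\mathcal F(\widetilde U)=P\big(\mathcal MY+P^{-1}\mathcal F(U)+RY\big)+O(\Gamma|Y|_+^2),$$

$$\widetilde R=(1+S)^{-1}(\mathcal R+RS-S[R])+\widetilde P^{-1}\big(\mathcal N'(\widetilde U)-\mathcal N'(U)\big)\widetilde P.$$

These are bounded by $L^{-1/2}\varepsilon^2$ and $L^{-1/4}\varepsilon$, respectively. This restores (10) at the next index.

On $Q_\infty=\bigcap Q_\mu$ the iteration converges with width $\sigma/2$. The limit satisfies

$$\mathcal F(U)=0,\qquad\mathcal L(U)P=P(-i\omega\partial_\theta+D+B),\qquad|P-1|_+=o(1), \tag{13}$$

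and $B$ still obeys (9).

**Step 4: the excluded labels.** Multiply the increments of $U$ and $B$ by smooth cutoffs on the scales $r_{\mu+1}$, equal to one on $Q_{\mu+1}$. This extends them to $Q$, with $C^{17}$ norms in $\xi$ at most $\varepsilon_\mu^{1/2}$. We may thus estimate the failure of (12) on all of $Q$.

Fix $\xi_1$ and a pair of blocks. By (5), $\vartheta$ is monotone in $\xi_2$, with speed comparable to $\Theta=|c_I-c_{I'}|/\omega_*$. Its higher derivatives are $O(\Theta)$. Write

$$\mathfrak d_{II'}=e^{im\vartheta}+\sum_{k<m}a_k(\xi)e^{ik\vartheta},\qquad m\le16.$$

Let $A_*\ge1$ bound the $C^{17}$ norms of the $a_k$. For real $\xi$, a singleton has $|M_I|=1$, with derivatives $d^{O(1)}$. On a low block, $G_I$ is a real diagonal matrix plus $O(N_*)$, so $M_I^{\pm1}$ and their derivatives are at most $e^{Cd}$. Consequently:

- for two singletons, $A_*=d^{O(1)}$ and $\Theta\ge d^{2n_0-2}/C$;
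- for every other pair, $A_*\le e^{Cd}$ and $\Theta\ge e^{d^2/2}$.

We fix $n_0$ so large that $A_*/\Theta\to0$. Taking $\vartheta$ as the variable, we obtain

$$\prod_{k=0}^{m-1}(\partial_\vartheta-ik)\,\mathfrak d_{II'}=i^mm!\,e^{im\vartheta}+o(1).$$

So at each point, some derivative of order between $1$ and $16$ of $\operatorname{Re}\mathfrak d_{II'}$ or $\operatorname{Im}\mathfrak d_{II'}$ exceeds $1/C$ in modulus. It stays comparably large on an interval of length $1/(CA_*)$.

We use the standard sublevel bound [19]: if $|f^{(k)}|\ge1$ on an interval, then $|\{|f|\le\gamma\}|\le C_k\gamma^{1/k}$. It shows that this pair excludes a measure at most $\Gamma L^{-\kappa/16}=\Gamma L^{-51}$.

At most $CL^{49}$ pairs involve an index with $|\alpha|\le L^{48}$. The others are singletons of equal sign. For them, Lemma 1(2) and the decay of $B_{\alpha\alpha}$ give

$$|\mathfrak d_{II'}|=\big|e^{2\pi i(\alpha-\alpha')/\omega}-1\big|+O(\Gamma^CL^{-4}).$$

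All these pairs satisfy (12) once $|e^{2\pi ik/\omega}-1|\ge L^{-2}$ for $1\le k\le L$. This removes a measure $O(1/L)$. Altogether,

$$|Q\setminus Q_\infty|\le C\sum_\mu L_\mu^{-1}\to0.$$

Finally, let $N(\xi)$ be the $\theta$-average of $\int uv\,dx$ for the extended $U$. The map $\xi\mapsto(N(\xi)/N_*,\xi_2)$ is within $d^{O(1)}\eta$ of the identity in $C^1$. Relabeling by this map prescribes the norm exactly and keeps the exceptional measure $o(1)$. Part (a) follows. ∎

## 3. Coupled-mode approximations and their validity

For the exact solution, $\mathcal N'(U)$ is bounded on $L^2\times L^2$, and $P$ is bounded and invertible. By (13), $P$ maps solutions of the block equations to solutions of the linearized equation. By density, it conjugates the two flows. We may therefore study each block separately.

The linearized flow conserves the Krein form $\|y_u\|^2-\|y_v\|^2$. Its pullback by $P$ differs from it by $o(1)$.

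### 3.1. Modes that cannot grow

On a singleton, $D_\alpha+B_{\alpha\alpha}$ has real mean, and its oscillating part is bounded uniformly in $\alpha$. These components are uniformly bounded in time. On a low block consisting of a single doublet, the conserved form is definite, so these components are bounded too.

The symmetries give two odd periodic solutions, $U'$ and $(u,-v)$. Their images under $P^{-1}$ lie in $T$. Indeed, for $I\ne T$ the limiting determinant $\mathfrak d_{I\{0\}}$ has modulus at least $L_\mu^{-\kappa}-\Gamma^C\varepsilon_\mu>0$ for large $\mu$, so $I$ has no periodic solution.

The two images are independent by (5). Hence they span all odd solutions in $T$, and their values at $\pi$ span the vectors of the form $(w,-w)$. If $y$ is an even solution in $T$, then $y(\pi)-y(-\pi)$ has this form. Thus $y(\theta+2\pi)-y(\theta)$ is a combination of the two symmetry solutions. The block $T$ produces only the drift allowed in the definition of stability.

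Only the critical block and its mirror image remain. Their multipliers are reciprocal, so it suffices to study the former.

### 3.2. The six-mode model

The critical block couples the solitons to doublets 0 and 2. Gaussian integration gives

$$\sqrt{2\pi}\int h_1^2\,\big(h_0^2,\ h_1^2,\ h_2^2,\ h_0h_2\big)\,dx=\Big(\frac12,\ \frac34,\ \frac7{16},\ \frac{\sqrt2}8\Big).$$

Use the slow time $\tau=\delta_2t$, and put

$$\hat\omega=\frac\omega{\delta_2},\qquad\hat E=\frac{E-\bar\lambda}{\delta_2},\qquad p_s=\frac{|b_s|^2}{8\sqrt{2\pi}\,\delta_2},\qquad\chi_s=\arg b_s.$$

Let $u_s$ and $v_s$ be the amplitudes on $\Phi_{2,s}$ and $\Phi_{0,s}$, with the factor $e^{-it}$ removed. By (9), the block equation is

$$\begin{aligned}i\dot u_s&=(7p_s-\hat E)u_s-u_{s'}+\sqrt2\,p_se^{2i\chi_s}v_s,\\ i\dot v_s&=(\hat E-8p_s)v_s-\sqrt2\,p_se^{-2i\chi_s}u_s,\end{aligned} \tag{14}$$

up to two corrections to its coefficients. The first is a constant $O(d^{-2})$ matrix coming from the exact linear levels, and it preserves the Krein form. The second is $O(d^{O(1)}\eta)$. Since $\hat\omega\ge d^{-2}/C$, they are $O(\hat\omega)$ and $o(\hat\omega)$, respectively.

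Equations (2) and (14) form the six-mode model. With the exact levels inserted, its coefficients are exponentially accurate.

When $\Lambda_*\to\infty$, equation (6) gives $\dot\chi_s=\hat E-6p_s+O(d^{-2})$. Put $w_s=e^{2i\chi_s}v_s$, a periodic change of variables, and remove the common phase generated by $\hat E$. The vector $y=(u_1,w_1,u_2,w_2)$ then obeys $i\dot y=A(p_1,p_2)y$, with corrections of the same two orders, where

$$A(p,q)=\begin{pmatrix}7p&\sqrt2p&-1&0\\-\sqrt2p&4p&0&0\\-1&0&7q&\sqrt2q\\0&0&-\sqrt2q&4q\end{pmatrix}.$$

Since $(\nu-7p)(\nu-4p)+2p^2=(\nu-5p)(\nu-6p)$, its characteristic polynomial is $\mathcal P$. Moreover, $(p_1,p_2)=(p,q)+o(1)$.

### 3.3. Proof of part (b)

If $N_*/\delta_2\to0$, the roots of $\mathcal P$ are real, as shown in Section 3.4. Otherwise $\Lambda_*\to\infty$, and the limiting roots are distinct for almost every label.

**Nonreal roots.** The coefficient matrix is uniformly $o(1)$-close to a constant matrix with a nonreal eigenvalue. Exponential dichotomies persist under uniformly small bounded perturbations [20]. Applying this after a scalar shift shows that the largest Floquet exponent in $\tau$ tends to $\max\operatorname{Im}\nu$. This proves instability and the stated rate.

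**Real roots.** We use Krein's argument in the following form. Suppose the monodromy is $o(1)$-close to a direct sum of unitary matrices that act on definite subspaces and have uniformly separated spectra. Its corresponding spectral subspaces are then close to those subspaces, so the conserved form is definite on each. All powers of the monodromy are therefore bounded. There are two cases to check.

*Self-trapped orbits with $N_*\asymp\delta_2$.* Here $\hat\omega=6(p-q)+o(1)$ stays away from zero. Up to a phase, the monodromy is $\exp(-2\pi iA/\hat\omega)+o(1)$. Eigenvectors of simple real eigenvalues of $A$ are definite. So the argument applies unless two roots differ by $6k(p-q)$ for an integer $k$.

For each $k\ne0$, this is the vanishing of a resultant, which is a polynomial in $(p,q)$. It is not identically zero: for $p=2q\to0$ the roots are $\pm1+o(1)$, $4p+O(q^2)$ and $4q+O(q^2)$. The exceptional labels thus form a null set.

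*All remaining orbits.* Here $\hat\omega\to0$. Fix $\xi_1$. The coefficient matrix is $A_0+A_1(\theta,\xi)+o(\hat\omega)$, where $A_1$ and its $\theta$- and $\xi_2$-derivatives are $O(\hat\omega)$. Both $A_0$ and $A_1$ preserve the Krein form. For oscillations with $\Lambda_*\to\infty$, we take $A_0=A(\rho,\rho)$, since $p_s-\rho=O(\rho\Lambda^{-1/2})=O(\hat\omega)$. Otherwise (14) directly gives $A_0=A(0,0)$.

The limit of $A_0$ has real eigenvalues $\nu_r$ with definite eigenspaces. They are simple if $\lim\rho>0$. If $\lim\rho=0$, they are $\pm1$ on the $u$-plane and $0$ on the $v$-plane. Choose Krein-orthonormal bases in the corresponding spectral subspaces of $A_0$.

A periodic substitution $1+O(\hat\omega)$ cancels the parts of $A_1$ that couple different subspaces and leaves a remainder $O(\hat\omega^2)$. The diagonal parts are Hermitian. Over the period $2\pi/\hat\omega$, the monodromy is therefore

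$$\bigoplus_re^{-2\pi i\nu_r/\hat\omega}V_r+o(1),\qquad V_r\ \text{unitary},\qquad\partial_{\xi_2}V_r=o(1/\hat\omega).$$

By (5), each relative phase $2\pi(\nu_r-\nu_{r'})/\hat\omega$ turns at a speed of order $1/\hat\omega$ as $\xi_2$ varies. During one turn the $V_r$ change by $o(1)$. Hence the spectra are separated by $\gamma$ outside a set of $\xi_2$ of measure $O(\gamma)+o(1)$. Integrating in $\xi_1$ and letting $\gamma\to0$ completes the proof. ∎

### 3.4. Regions of (in)stability

We prove the corollary, taking $p\ge q>0$.

1. Direct substitution gives $\mathcal P(4q)>0$ and $\mathcal P(5p)<0$. Also,

   $$\mathcal P(3q)=q(4p-3q)(36\rho^2-1)-9q(p-q)(4p^2-11pq+9q^2).$$

   The last quadratic form is positive, so $\mathcal P(3q)<0$ for $\rho<1/6$. There are then four sign changes, and all roots are real.

2. For $p=q=\rho$, put $\nu=4\rho+w$. The equation $\mathcal P=0$ splits into

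   $$w^2-(3\rho\pm1)w+2\rho^2=0,$$

   with discriminants $\rho^2\pm6\rho+1$. This gives the window and the growth rate. The two quadratics have no common root.

3. At $q=0$, $\mathcal P(\nu)/\nu=\nu(\nu-5p)(\nu-6p)-(\nu-4p)$. This cubic is positive at $0$ and negative at $5p$. So $\mathcal P$ has four distinct real roots, and orbits with $\zeta$ near $1$ are stable at every fixed $\rho$.

   Inside the window, the oscillations are unstable. For $\rho\ge1$ take instead $\zeta=1/11$, so that $5p=6q$. Write $\mathcal P=0$ as $f_pf_q=1$, where $f_p=(\nu-5p)(\nu-6p)/(\nu-4p)$.

   The product is positive only on $(-\infty,4q)$, $(4p,5q)$ and $(6p,\infty)$. On the first interval it is at least $(3+2\sqrt2)^2pq>1$, by the arithmetic–geometric mean inequality. On each of the other two, its logarithmic derivative has a fixed sign. Hence only two roots are real, and the same holds for nearby $\zeta$.

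   Both behaviors thus occur on open sets of labels. Fubini's theorem gives the statement at equal norm. ∎

## 4. Experimental signatures

In the units of [15], the window for Josephson oscillations has the asymptotic endpoints

$$N_\pm=\frac{64\sqrt2}{\ell}\,(3\pm2\sqrt2)\,d^5e^{-d^2},\qquad d^2=\frac{\Omega a^2}{\sqrt2}.$$

For $\Omega=0.1$ and $a=10$, the formula gives $N_-\approx0.47$. This lies between the stable norm $0.0340$ and the unstable norm $0.7677$ reported in [15]. The comparison is only indicative, since $d\approx2.66$ is not large.

The growing mode mixes the levels $n=0$ and $n=2$ into $n=1$. It therefore displaces the solitons from the well centers, which agrees with the unstable dynamics seen in [15]. The roots $6p$ and $5p$ of the first term in (4) correspond to the dipole and soliton oscillations of a single harmonic well [21]. The instability arises when tunneling in doublet 2 couples these motions across the barrier.

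Two predictions follow for an experiment. Raising the atom number beyond $N_+$ restores the linear stability of Josephson oscillations. Within the window, preparing a strong population imbalance stabilizes the solitons at the same atom number.

## 5. Conclusion and future work

We have shown that tunneling and self-trapped dark solitons exist as exact solutions of the Gross–Pitaevskii equation, and that the quartic (4) decides their linear stability. For $\rho<1/6$ all the constructed solutions are stable, as suggested in [15] for small norms. For $\rho>3-2\sqrt2\approx0.1716$, stability depends on the imbalance as well as on the norm.

The result requires large $d$, for which we give no explicit bound, so it does not settle the particular parameter values of [15]. It also omits a set of orbits of vanishing measure, where narrow resonances may occur. Nonlinear stability, and the case of different numbers of solitons in the two wells, remain open.

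## Appendix. Proof of Lemma 1

On $x>0$ put $y=x-d$. An eigenfunction with eigenvalue $\lambda=\nu+\frac12$ is a multiple of Weber's function $D_\nu(\sqrt2y)$. It satisfies a Neumann or a Dirichlet condition at $y=-d$. Write $k=\sqrt{2\lambda}$, and let $\Gamma(\cdot)$ denote Euler's function.

**(1)** The connection formula and large-argument expansions [22, §§12.2, 12.9] give

$$D_\nu(-z)=\cos(\pi\nu)\,z^\nu e^{-z^2/4}(1+O(z^{-2}))+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}z^{-\nu-1}e^{z^2/4}(1+O(z^{-2})).$$

This holds locally uniformly in $\nu$ and may be differentiated in $z$. Set $z=\sqrt2d$. By Rouché's theorem, each boundary condition has one root near each integer $n\ge0$, and no other bounded roots. Since $1/\Gamma(-\nu)\approx(-1)^{n+1}n!(\nu-n)$, these roots have the stated form.

The functions $h_n(-x-d)\pm h_n(x-d)$ solve the eigenvalue equation up to $O(d^Ce^{-d^2/2})$ in $L^2$. The nearby gaps within each parity class exceed $1/2$. The spectral theorem then gives the $H^1$ estimate.

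**(2)** Dirichlet comparison with the oscillator on $\mathbb R$ and on $y>0$ gives $n+\frac12\le\lambda_{2n+1}\le2n+\frac32$. This implies the first claim.

For the decaying solution, write $\Phi=r\cos\vartheta$ and $\Phi'=kr\sin\vartheta$. Then $\vartheta'=-k+(y^2/k)\cos^2\vartheta$. The values of $D_\nu(0)$ and $D_\nu'(0)$ give

$$\frac{\Phi'}{\Phi}\Big|_{y=0}=2\tan\frac{\pi\nu}2\;\frac{\Gamma(1+\nu/2)}{\Gamma((1+\nu)/2)}=k\tan\frac{\pi\nu}2\,\big(1+O(1/\lambda)\big).$$

Hence $\vartheta(-d)=\pi\nu/2+kd+O(d^3/k)$. Consecutive eigenvalues correspond to consecutive multiples of $\pi/2$. Subtracting their equations gives the gap estimate.

**(3)** If $k\le2d$, the bound $\|\Phi\|_\infty^2\le\|\Phi\|_2\|\Phi'\|_2\le k$ suffices. Let $k>2d$. The function $\Phi'^2+(k^2-y^2)\Phi^2$ has derivative $-2y\Phi^2$ and vanishes at infinity, so it is at most $k$. Thus $\Phi^2\le C/k$ on $[-d,k/2]$.

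Take a cutoff $\chi$ that vanishes for $y\le0$, equals one for $y\ge k/2$, and varies on the scale $k$. Then $\|(-\frac12\partial_y^2+\frac12y^2-\lambda)\chi\Phi\|_2\le C$. Expand in Hermite functions and use $\|h_n\|_\infty\le C(1+n)^{-1/12}$ [23]. The Cauchy–Schwarz inequality gives

$$\|\chi\Phi\|_\infty^2\le C\sum_n(1+n)^{-1/6}(1+|n-\lambda|)^{-2}\le C\lambda^{-1/6}.$$

**(4)** Fix $m$ and suppose $m\le\lambda\le2d^7$. Put $w=1+|y^2-k^2|$ and $G=\Phi'^2+w\Phi^2$. Then

$$|G'|/G\le2(y^2-k^2)_+^{1/2}+w^{-1/2}+|w'|/w.$$

On $[-d,k]$, the first term integrates to at most $d^2-2m\log d+C_m$. The other two integrate to at most $C\log d$, with $C$ independent of $m$. Since $|\Phi|$ decreases for $y>k$,

$$\sup\Phi^2\le C_md^{C-2m}e^{d^2}G(-d).$$

The interval $[-d,2k]$ carries mass at least $3/8$, because $\int_{-d}^\infty y^2\Phi^2\le k^2/2$. Hence $G(-d)\ge c_md^{2m-C}e^{-d^2}$, with a larger $C$ that is still independent of $m$.

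For two adjacent eigenfunctions, the Wronskian identity on $x>0$ now gives

$$\lambda_{j+1}-\lambda_j\ge|\Phi_{\rm even}\Phi_{\rm odd}'|_{x=0}\ge c_md^{2m-C}e^{-d^2}.$$

Choose $m$ with $2m-C>2n+1$. The finitely many gaps starting below $m$ are covered by (1), and those starting above $d^7$ by (2). ∎
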